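\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{stmt}{}
\newenvironment{theorem}{\begin{stmt}\it {\bf Theorem:}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}\it {\bf Lemma:}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}\it {\bf Corollary:}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}\rm {\bf Remark:}}{\end{stmt}}
\newenvironment{example}{\begin{stmt}\rm {\bf Example:}}{\end{stmt}}
\newenvironment{proof}{{\it Proof}:}{\hfill $\bullet$ \par\bigskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title{A polycyclic quotient algorithm \\ for $L$-presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
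\maketitle

\begin{abstract}
We describe an algorithm which decides whether the $n$-th derived quotient
of a finitely $L$-presented group is polycyclic and, if so, computes a
consistent polycyclic presentation for it. The $L$-presentation need not be
invariant. More generally, it is decidable whether a virtually soluble
finitely $L$-presented group is virtually polycyclic. We also show that this
is undecidable for elementary amenable groups, and that derived quotients of
finite Pr\"ufer rank cannot be computed in general.
\end{abstract}

\section{Introduction}

Many groups without a finite presentation have defining relators which arise
from finitely many words by iterated substitution. Following Lysenok's
presentation of the Grigorchuk group, Bartholdi \cite{Bar03} formalised this
idea. A {\em finite $L$-presentation}
$\langle S \mid Q \mid \Phi \mid R \rangle$ consists of a finite set $S$,
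finite subsets $Q$ and $R$ of the free group $F$ on $S$, and a finite set
$\Phi$ of endomorphisms of $F$. Writing $\Phi^*$ for the monoid generated by
$\Phi$, the group it presents is
\[ G = F/J \quad \mbox{with} \quad
   J = \Big\langle Q \cup \bigcup_{\varphi \in \Phi^*} \varphi(R)
       \Big\rangle^F. \]

Eick and Hartung \cite{EH07} showed how to compute the nilpotent quotients
$G/\gamma_{n+1}(G)$ from such a presentation, and Hartung \cite{Har11}
treated finite quotients. Bartholdi, Pernak and Rauzy \cite{BPR24} extended
both results: they decide whether a given epimorphism from $F$ onto an
abelian-by-nilpotent group, or onto a virtual direct product of hyperbolic
groups, factors through $G$. For finitely presented groups one can go further
along the derived series $G = G^{(0)} \geq G^{(1)} \geq \ldots$. Baumslag,
Cannonito and Miller \cite{BCM81} decide whether $G/G^{(n)}$ is polycyclic
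and compute it in this case; Lo \cite{Lo98} gave a practical version.

Our main result is such a polycyclic quotient algorithm for all finitely
$L$-presented groups. {\em Given an arbitrary finite $L$-presentation of $G$
and $n \in \N$, it decides whether $G/G^{(n)}$ is polycyclic and, if so,
returns a consistent polycyclic presentation for this quotient.} The same
holds for the quotient by any finite set of laws which forces solubility, and
the nilpotent laws give back the result of \cite{EH07}. In fact, we decide
whether a virtually soluble finitely $L$-presented group is virtually
polycyclic; see Theorem \ref{main} and Corollary \ref{pqa}. These are
decidability results, and we make no claim about runtimes.

The methods of \cite{EH07} work in a relatively free group or in a cover of
$G$ on which $\Phi$ acts. The derived quotients of these larger groups need
not be polycyclic when those of $G$ are. The main difficulty is to certify a
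negative answer, since this involves all of the infinitely many relators.
Linear and abelian-by-nilpotent quotients do not suffice for this purpose
(Example \ref{exam}). We use groups of semilinear maps instead, and we verify
the relators in them by means of the basis theorem of difference algebra.
The existence of enough semilinear images comes from the theory of just
non-polycyclic groups, due to Groves \cite{Gro78} and to Robinson and Wilson
\cite{RW84}.

In the final section we show that `virtually soluble' cannot be weakened to
`elementary amenable', and that there is no quotient algorithm with `of
finite Pr\"ufer rank' in place of `polycyclic'.

\section{Adding laws to an $L$-presentation}

We keep the notation $G = F/J$ and write $S = \{s_1, \ldots, s_m\}$. Let
$R_k$ be the finite set of all $\varphi(r)$ with $r \in R$ and $\varphi$ a
product of at most $k$ elements of $\Phi$. Then $J$ is the ascending union of
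the groups $J_k = \langle Q \cup R_k \rangle^F$.

Let $Y$ be a finite set of variables and $W$ a finite set of group words in
$S \cup Y$. A {\em value} of such a word is obtained by substituting elements
of $F$ for the variables. We denote by $G_W$ the quotient of $G$ by the
normal closure of all values of words in $W$. The next lemma is a variant of
the $L$-presentation of relatively free groups in \cite{Bar03}.

\begin{lemma} \label{laws}
A finite $L$-presentation for $G_W$ can be computed from $W$ and a finite
$L$-presentation for $G$.
\end{lemma}

\begin{proof}
Let $S' = \{s' \mid s \in S\}$ be a copy of $S$, and let $W'$ be $W$ written
in $S' \cup Y$. We take the generators $S \cup S' \cup Y$, the fixed relators
$Q \cup \{s's^{-1} \mid s \in S\} \cup Y$ and the iterated relators
$R \cup W'$. As endomorphisms we take those in $\Phi$, extended by the
identity on $S' \cup Y$, and for each $y \in Y$ and $x \in (S')^{\pm 1}$ the
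map $y \mapsto yx$ fixing all other generators. The iterated images of $R$
are the same as before. Those of $W'$ are obtained by all substitutions
$y \mapsto y u_y$ with words $u_y$ in $S'$. Eliminating $S' \cup Y$ by the
fixed relators yields $G_W$.
\end{proof}

\section{Polycyclic groups and their modules}

We refer to \cite{Sim94} for polycyclic presentations and their consistency
test. Polycyclic groups are finitely presented and virtually torsion-free,
their subgroups and integral homology groups are finitely generated, and
their integral group rings are Noetherian. By the Lie--Kolchin--Mal'cev
theorem, a soluble linear group has a subgroup of finite index which is
triangularisable over the algebraic closure of the field. We also use two
deeper results.

\begin{theorem} \label{quoted}
\begin{itemize}
\item[a)] {\rm (Roseblade \cite{Ros73}, Theorem A)} If $P$ is polycyclic,
then every simple $\F_pP$-module is finite.
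\item[b)] {\rm (Bergman \cite{Ber71})} Let a group $E$ act on $B \cong \Z^r$
so that every subgroup of finite index in $E$ is irreducible on
$\Q \otimes B$. Then every non-zero $E$-invariant ideal of $\F_pB$ has finite
index.
\end{itemize}
\end{theorem}

The next two lemmas are forms of Theorems C and E of \cite{Ros73}; the first
goes back to P.~Hall. We include short proofs of the versions we need.

\begin{lemma} \label{free}
Let $B$ be a free abelian normal subgroup, possibly trivial, of a polycyclic
group $P$. Let $\Lambda$ be $\Z$ or $\F_p$, let $D = \Lambda B$ have field of
fractions $K$, and let $M$ be a finitely generated $\Lambda P$-module. Then
there is $0 \neq \lambda \in D$ such that
$\dim_K K \otimes_D M = \dim_{D/\m} M/\m M$ for every maximal ideal $\m$ of
$D$ containing no $P$-conjugate of $\lambda$.
\end{lemma}

\begin{proof}
We claim that $M$ has a continuous well-ordered ascending series of
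$D$-submodules with factors of the form $D/g(I)$, where $g \in P$ and $I$
lies in a finite set of ideals. We use induction along a subnormal series
from $B$ to $P$ with cyclic factors. The case $P = B$ is clear.

Let $P = \langle P_1, t \rangle$ with $B \leq P_1 \unlhd P$. Then
$M = \sum_{i \in \Z} t^iM_0$ for a finitely generated $\Lambda P_1$-module
$M_0$. Adjoin the summands in the order $M_0, tM_0, t^2M_0, \ldots$ and then
$t^{-1}M_0, t^{-2}M_0, \ldots$. The factors are $t^jM_0/t^jN_j$, where
\[ N_j = M_0 \cap \sum_{i=1}^j t^{-i}M_0 \ \mbox{ for } j \geq 0, \qquad
   N_j = M_0 \cap \sum_{i>0} t^iM_0 \ \mbox{ for } j < 0. \]
As $M_0$ is Noetherian, only finitely many different $N_j$ occur. The claim
follows by induction, applied to the modules $M_0/N_j$.

Choose $\lambda \neq 0$ in all the non-zero ideals of the finite set. After
localisation at $\m$, every factor of the series is $0$ or $D_\m$. Hence
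$M_\m$ is free, and both dimensions equal its rank.
\end{proof}

\begin{lemma} \label{avoid}
Let $B \cong \Z^r$ and let $T \leq \GL_r(\Z)$ be abelian and irreducible on
$\Q \otimes B$. For every $0 \neq \lambda \in \F_pB$ there is a maximal ideal
of $\F_pB$ containing no $\tau(\lambda)$ with $\tau \in T$.
\end{lemma}

\begin{proof}
The $\Q$-algebra generated by $T$ is a number field over which
$\Q \otimes B$ has dimension one. Embed this field in $\Q_\ell$ for a
suitable odd prime $\ell \neq p$. Then $T \leq \Z_\ell^\times$ and there is a
$T$-equivariant embedding $\iota : B \to \Z_\ell$. For
$\zeta \in \overline{\F}_p^\times$ of $\ell$-power order, define a ring
homomorphism $\chi_\zeta : \F_pB \to \overline{\F}_p$ by
$b \mapsto \zeta^{\iota(b)}$. Its kernel is a maximal ideal, and
\[ \chi_\zeta(\tau(\lambda)) = \chi_{\zeta^\tau}(\lambda), \qquad
   \chi_{\zeta^p}(\lambda) = \chi_\zeta(\lambda)^p. \]
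The closure of $\langle p \rangle$ has finite index in $\Z_\ell^\times$. Let
$\tau_1, \ldots, \tau_c \in T$ represent those of its cosets which meet $T$.
Then each $\chi_\zeta(\tau(\lambda))$ is a power of some
$\chi_\zeta(\tau_j(\lambda))$. So it suffices to find $\zeta$ with
$\chi_\zeta(\tau_1(\lambda) \cdots \tau_c(\lambda)) \neq 0$. Such a $\zeta$
exists, since the product is non-zero and the distinct characters
$\zeta \mapsto \zeta^{\iota(b)}$, for $b \in B$, are linearly independent.
\end{proof}

We call an element of a field {\em integral} if it is a root of a monic
polynomial with integer coefficients. In characteristic $p$ this means that
it is algebraic over $\F_p$.

\begin{lemma} \label{vanish}
Let a polycyclic group $A$ act on a $K$-vector space $V$ by a character
$\chi : A \to K^\times$ which takes a non-integral value. Then $H^i(A,V) = 0$
for all $i \geq 0$.
\end{lemma}

\begin{proof}
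Let $\chi(a)$ be non-integral, let $C = \ker \chi$ and let $K_0$ be the prime
field. The space $H_j(C,K_0)$ has finite dimension, and the eigenvalues of
$a$ on it are integral; in characteristic $0$ this holds because $H_j(C,\Z)$
is finitely generated. On $H^j(C,V) = H_j(C,K_0)^* \otimes_{K_0} V$ the
element $a$ acts as $\chi(a)u^{-1}$, where $u$ is the transpose of its action
on $H_j(C,K_0)$. Thus $a-1$ is invertible on $H^j(C,V)$. As $A/C$ is abelian,
$a-1$ induces on $H^i(A/C, H^j(C,V))$ both an automorphism and the zero map.
Hence these groups vanish, and the Lyndon--Hochschild--Serre spectral
sequence gives the result.
\end{proof}

\section{Testing relators in semilinear groups}

Let $K$ be a field and $T$ an abelian group of automorphisms of $K$. The
group $\GL_d(K) \rtimes T$ acts faithfully on $K^d$ by $(A,\tau)v = A\tau(v)$.
For $p$ a prime or $0$, let ${\cal S}(p,d,e)$ be the class of all wreath
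products $(\GL_d(K) \rtimes T) \wr \Sym(e)$ with $K$ of characteristic $p$.

A {\em difference polynomial} in the unknowns $y_1, \ldots, y_l$ and $m$
operators is a polynomial in the symbols
$\tau^a y_i = \tau_1^{a_1} \cdots \tau_m^{a_m} y_i$ with $a \in \N_0^m$. It
can be evaluated in a field with $m$ commuting automorphisms. The ascending
chain condition for perfect difference ideals yields the following basis
theorem.

\begin{theorem} \label{basis}
{\rm (Ritt--Raudenbush, Cohn; see \cite{Lev08}, Section 2.5)}
Every set of difference polynomials over a prime field $K_0$, in $l$ unknowns
and $m$ operators, has a finite subset with the same solutions in every field
$K \supseteq K_0$ with $m$ commuting automorphisms.
\end{theorem}

Fix $p$, $d$ and $e$. We say that $U \subseteq F$ {\em implies} $w \in F$ if
every homomorphism from $F$ to a group in ${\cal S}(p,d,e)$ which kills $U$
also kills $w$.

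\begin{lemma} \label{implies}
\begin{itemize}
\item[a)] Every $U \subseteq F$ has a finite subset which implies all
elements of $U$.
\item[b)] The pairs $(U,w)$ such that $U$ is finite and implies $w$ are
recursively enumerable, uniformly in $m$, $p$, $d$ and $e$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $e=1$. A homomorphism $\rho$ is given by $\rho(s_i) = (A_i,\tau_i)$,
with arbitrary invertible matrices $A_i$ and arbitrary commuting
automorphisms $\tau_i$. For $w \in F$ we have
\[ \rho(w) = (M_w, \tau^{a_w}), \]
where $a_w \in \Z^m$ is the vector of exponent sums of $w$. The entries of
$M_w$ are integer polynomials, computable from $w$, in the elements
$\tau^a(x)$ with $a \in \Z^m$ and $x$ an entry of some $A_i$ or $A_i^{-1}$.
After applying a large power of $\tau_1 \cdots \tau_m$, the condition
$M_w = 1$ becomes a finite system of difference equations in these $2md^2$
entries.

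By Theorem \ref{basis}, the conditions $M_u = 1$ for $u \in U$ follow from
finitely many of them. The same holds for the conditions $\tau^{a_u} = 1$,
since subgroups of $\Z^m$ are finitely generated. This proves a). For finite
$U$, the assertion that all $A_1, \ldots, A_m$ with $\rho(U) = 1$ satisfy
$\rho(w) = 1$ is a first-order sentence in the language of fields with
function symbols $\tau_i^{\pm 1}$. The set $U$ implies $w$ if and only if
this sentence holds in all fields of characteristic $p$ with $m$ commuting
automorphisms. This class is recursively axiomatised, so b) follows from
G\"odel's completeness theorem.

For general $e$, a homomorphism $\rho$ is given by a homomorphism
$\alpha : F \to \Sym(e)$ and $me$ arbitrary elements of $\GL_d(K) \rtimes T$.
For fixed $\alpha$, we have $\rho(w) = 1$ if and only if $\alpha(w) = 1$ and
$e$ words in these $me$ elements vanish. These words are computable from $w$
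and $\alpha$. As there are only finitely many $\alpha$, both assertions
follow from the case $e=1$ for the free group of rank $me$.
\end{proof}

We call a pair $(K,T)$ {\em standard} if either $K$ is a number field and
$T = 1$, or $K = \F_p(x_1, \ldots, x_r)$ and $T$ is a finitely generated
abelian subgroup of $\GL_r(\Z)$ acting on the Laurent monomials. Standard
pairs can be enumerated, and one can compute in the corresponding groups
$\GL_d(K) \rtimes T$.

The stabilisation argument in the next proof is the one used in \cite{BPR24}
for other classes of groups. It goes back to work on $L$-systems
\cite{CK83}.

\begin{theorem} \label{test}
There is an algorithm which takes a finite $L$-presentation of $G = F/J$, a
subgroup $F_0$ of finite index in $F$, a standard pair $(K,T)$ and a
homomorphism $\theta : F_0 \to \GL_d(K) \rtimes T$, and decides whether
$J \leq \ker \theta$.
\end{theorem}

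\begin{proof}
Let $p$ be the characteristic of $K$ and $e = [F:F_0]$. By Lemma
\ref{implies}a), applied to $\bigcup_k R_k$, there is a $k$ such that $R_k$
implies every element of $R_{k+1}$. By Lemma \ref{implies}b) we can find such
a $k$.

Let $\rho$ be any homomorphism from $F$ to a group in ${\cal S}(p,d,e)$ which
kills $R_k$, and let $\varphi \in \Phi$. Since $\varphi(R_k) \subseteq
R_{k+1}$, the homomorphism $\rho \circ \varphi$ also kills $R_k$. By
induction this holds for all $\varphi \in \Phi^*$, so $\rho$ kills all
iterated relators.

Now use a transversal of $F_0$ to form the induced homomorphism
$\rho : F \to (\GL_d(K) \rtimes T) \wr \Sym(e)$. Its kernel is the largest
normal subgroup of $F$ contained in $\ker \theta$. Hence $J \leq \ker \theta$
if and only if $\rho$ kills the finite set $Q \cup R_k$, and this can be
checked.
\end{proof}

\section{Witnesses for non-polycyclic groups}

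Let $\Aff_d(K,T)$ be the group of maps $v \mapsto A\tau(v) + c$ on $K^d$ with
$(A,\tau) \in \GL_d(K) \rtimes T$ and $c \in K^d$. The usual block matrices
embed it in $\GL_{d+1}(K) \rtimes T$. A {\em witness} for a group $G$
consists of a subgroup $G_0$ of finite index, a standard pair $(K,T)$, a
homomorphism $\theta : G_0 \to \Aff_d(K,T)$ and elements $g,h \in G_0$ with
\begin{equation} \label{wit}
\theta(g) : v \mapsto \xi v + c, \qquad \theta(h) : v \mapsto v + c',
\end{equation}
where $\xi \in K$ is non-integral and $c' \neq 0$.

To construct witnesses we need a version of the description of just infinite
modules in \cite{RW84}. The approach through Bergman's and Roseblade's
theorems belongs to that theory; we give the details for our setting.

\begin{lemma} \label{module}
Let $P$ be polycyclic and let $M$ be a finitely generated $\Z P$-module which
is not finitely generated as a group. Then there are a subgroup $P_0$ of
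finite index, a standard pair $(K,T)$ and an action
$P_0 \to \GL_d(K) \rtimes T$ on $V = K^d$ such that
\begin{itemize}
\item[a)] $\Hom_{P_0}(M,V) \neq 0$, and
\item[b)] some normal subgroup $A$ of $P_0$ acts on $V$ by scalars, not all
of them integral.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $M$ is finitely generated over every subgroup of finite index.
\medskip

{\em Case 1: $M/pM$ is finite for all primes $p$.} By Lemma \ref{free} with
$\Lambda = \Z$ and $B = 1$, the space $\Q \otimes M$ has finite dimension.
The torsion subgroup of $M$ is a finitely generated module, so it has finite
exponent $n$. It embeds in $M/nM$ and is therefore finite. Hence the image of
$M$ in $\Q \otimes M$ is not a finitely generated group.

Choose $P_0$ of finite index and a number field $K$ such that all
composition factors of the $KP_0$-module $K \otimes M$ are one-dimensional
modules $K_\psi$. Call a character $\psi$ integral if all its values are.
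Suppose that all the occurring characters are integral. Then for each
$g \in P_0$ the ring $\Z[g^{\pm 1}]$ has additively finitely generated image
in $\mathrm{End}(\Q \otimes M)$. The same follows for $\Z P_0$, as $P_0$ is a
product of finitely many cyclic subgroups. This contradicts the previous
paragraph.

Let $U$ be a quotient of $K \otimes M$ of least dimension which has a
non-integral composition factor, and let $K_\chi$ be a one-dimensional
submodule of $U$. By minimality all factors $K_\psi$ of $U/K_\chi$ are
integral. So $\chi$ and all the characters $\chi\psi^{-1}$ are non-integral.
Lemma \ref{vanish} gives
\[ \mathrm{Ext}^1_{KP_0}(K_\psi,K_\chi) = H^1(P_0,K_{\chi\psi^{-1}}) = 0. \]
Thus $K_\chi$ is a direct summand of $U$, and hence a quotient of
$K \otimes M$. We take $V = K_\chi$, $T = 1$ and $A = P_0$.
\medskip

{\em Case 2: $M/pM$ is infinite for some prime $p$.} Consider the pairs
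$(P_0,X)$ with $P_0$ of finite index in $P$ and $X$ an infinite quotient of
the $\F_pP_0$-module $M/pM$. Choose one for which $E = P_0/C_{P_0}(X)$ has
least Hirsch length. The group $E$ is infinite, and by shrinking $P_0$ we may
assume that it is torsion-free.

Let $B$ have least rank among the non-trivial abelian subgroups of $E$ whose
normaliser has finite index. Shrinking $P_0$ again, we may assume that
$B \unlhd E$. By minimality, every subgroup of finite index in $E$ is
irreducible on $\Q \otimes B$. A triangularisable subgroup of finite index in
$E/C_E(B)$ is then abelian, because its derived subgroup has a non-zero
invariant space of fixed vectors. So we may also assume that $T = E/C_E(B)$
is abelian. Finally, we factor $X$ by a submodule which is maximal subject to
having infinite index. Now every non-zero submodule of $X$ has finite index.
The kernel of $E$ on $X$ is finite by the choice of Hirsch length, so $E$
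still acts faithfully.

We claim that $X$ is torsion-free over $D = \F_pB$. Otherwise there is an
ideal $\p \neq 0$ which is maximal among the annihilators in $D$ of non-zero
elements of $X$. It is prime. Let $E_\p$ be its stabiliser and
$Y = \{x \in X \mid \p x = 0\}$. Every non-zero element of $gY$ has
annihilator $g(\p)$, and distinct conjugates of $\p$ are incomparable primes.
Hence the sum
\[ X' = \sum_{g \in E/E_\p} gY \]
is direct. Suppose that $E_\p$ has infinite index. A non-zero proper
$E_\p$-submodule of $Y$ would generate a submodule of infinite index in $X$.
So $Y$ is simple, and it is finite by Theorem \ref{quoted}a). Then $D/\p$ is
finite and $\p$ has only finitely many conjugates, a contradiction. Thus
$E_\p$ has finite index, and $D/\p$ is finite by Theorem \ref{quoted}b). As
$X/X'$ is also finite, some $B^n$ with $n \geq 1$ acts trivially on $X'$ and
on $X/X'$. Then $B^{np}$ acts trivially on $X$. This contradicts faithfulness
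and proves the claim.

Let $K \cong \F_p(x_1, \ldots, x_r)$ be the field of fractions of $D$. By the
claim, $X$ embeds in $V = K \otimes_D X$. The group $E$ acts semilinearly on
$V$ with field automorphisms in $T$, and $B$ acts by multiplication with
monomials. So a) and b) hold, with $A$ the preimage of $B$ in $P_0$, once we
know that $V$ has finite dimension.

By Lemmas \ref{free} and \ref{avoid} there is a maximal ideal $\m$ of $D$
with $\dim_K V = \dim_{D/\m} X/\m X$. As $D/\m$ is finite, $\m$ contains the
$E$-invariant ideal $I = (b^n - 1 \mid b \in B)$ for some $n \geq 1$. The
submodule $IX$ is non-zero and so has finite index. Hence $X/\m X$ is finite,
as required.
\end{proof}

\begin{theorem} \label{witness}
A finitely generated virtually soluble group $G$ has a witness if and only if
it is not virtually polycyclic.
\end{theorem}

\begin{proof}
Given a witness, $\theta(g^ihg^{-i})$ is the translation by $\xi^ic'$. For
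$i \geq 0$ these generate the additive group $\Z[\xi]c'$, which is not
finitely generated as $\xi$ is non-integral. So $G$ is not virtually
polycyclic.

For the converse we may pass to a subgroup of finite index and assume that
$G$ is soluble and not polycyclic. Let $N$ be the last term of the derived
series for which $P = G/N$ is polycyclic. As $P$ is finitely presented,
$M = N/N'$ is a finitely generated $\Z P$-module, and it is not finitely
generated as a group. Take $P_0$, $V$ and $A$ from Lemma \ref{module}, and
let $G_0$ be the preimage of $P_0$. All groups $H^i(A,V)$ vanish by Lemma
\ref{vanish}, so $H^2(P_0,V) = 0$ by the spectral sequence. The exact
sequence
\[ H^1(G_0,V) \to \Hom_{P_0}(M,V) \to H^2(P_0,V) \]
now provides a derivation $\delta : G_0 \to V$ which is non-zero on $N$.
Define $\theta(x) : v \mapsto xv + \delta(x)$ for $x \in G_0$. We obtain a
witness by choosing $h \in N$ with $\delta(h) \neq 0$, and $g$ a preimage of
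an element of $A$ which acts as a non-integral scalar.
\end{proof}

The following well-known type of group shows that field automorphisms cannot
be avoided here.

\begin{example} \label{exam}
Let $\tau = \left(\begin{smallmatrix} 2&1 \\ 1&1 \end{smallmatrix}\right)$
act on $B = \Z^2$, and let $G = \F_pB \rtimes (B \rtimes \langle \tau
\rangle)$. This finitely generated group is not polycyclic. The subgroup
$\F_pB$ is its own centraliser and so meets every non-trivial normal
subgroup. By Theorem \ref{quoted}b), all proper quotients of $G$ are
polycyclic. If $G_0$ has finite index in $G$, then each $\gamma_i(G_0)$
contains two maps as in (\ref{wit}) and hence is not nilpotent. Thus $G$ is
neither virtually abelian-by-nilpotent nor linear over any field. So all its
quotients of these two kinds are polycyclic.
\end{example}

\section{Computing polycyclic quotients}

\begin{theorem} \label{main}
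There is an algorithm which takes a finite $L$-presentation of a virtually
soluble group $G$ and decides whether $G$ is virtually polycyclic. If so, it
returns a finite presentation of $G$ and a consistent polycyclic presentation
of a subgroup of finite index. If $G$ is known to be soluble, then this
subgroup can be taken to be $G$.
\end{theorem}

\begin{proof}
We run two searches in parallel.
\medskip

{\em Search 1.} Enumerate the numbers $k$, the subgroups $F_0/J_k$ of finite
index in the finitely presented groups $F/J_k$, and the finite sequences of
Tietze transformations of their Reidemeister--Schreier presentations.
Whenever a consistent polycyclic presentation appears, compute from it an
embedding of $F_0/J_k$ in some $\GL_d(\Z)$; an algorithm for this is given in
\cite{LO99}. We obtain $\theta : F_0 \to \GL_d(\Q)$ with kernel $J_k$. Decide
by Theorem \ref{test} whether $J \leq \ker \theta$. If so, then
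$G = \langle S \mid Q \cup R_k \rangle$, and we return this presentation
together with the polycyclic one.

If this search stops, then $G$ is virtually polycyclic. Conversely, a
virtually polycyclic $G$ is finitely presented, so $J = J_k$ for some $k$ and
the search stops. For soluble $G$ it suffices to use $F_0 = F$.
\medskip

{\em Search 2.} Enumerate the subgroups $F_0$ of finite index in $F$, the
standard pairs $(K,T)$, the homomorphisms $\theta : F_0 \to \Aff_d(K,T)$ for
all $d$, given on a free basis of $F_0$, and the pairs $g,h \in F_0$. Whenever
$\theta(g)$ and $\theta(h)$ have the form (\ref{wit}) with $\xi$ non-integral
and $c' \neq 0$, decide by Theorem \ref{test} whether $J \leq \ker \theta$.
If so, report that $G$ is not virtually polycyclic.

This search stops if and only if $G$ has a witness. By Theorem \ref{witness},
exactly one of the two searches stops, and its answer is correct.
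\end{proof}

\begin{corollary} \label{pqa}
Let $G$ be given by an arbitrary finite $L$-presentation. There are
algorithms for the following tasks.
\begin{itemize}
\item[a)] Given $n \in \N$, decide whether $G/G^{(n)}$ is polycyclic. If so,
compute a consistent polycyclic presentation for it and the natural
epimorphism from $G$.
\item[b)] Do the same for $G_W$, given a finite set of words $W$ for which
$G_W$ is soluble.
\item[c)] Given a finite set $U \subseteq F$ whose normal closure $N$ in $G$
has virtually polycyclic quotient $G/N$, decide whether $N/N'$ is finitely
generated. If so, compute a finite presentation of $G/N'$.
\end{itemize}
\end{corollary}

\begin{proof}
Part b) follows from Lemma \ref{laws} and Theorem \ref{main}; the Tietze
transformations in Search 1 give the images of the generators. Part a) is the
case where $W$ consists of the $n$-th derived word. For c), apply Lemma
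\ref{laws} and Theorem \ref{main} with $W = \{[u^y,v] \mid u,v \in U\}$, so
that $G_W = G/N'$.
\end{proof}

\begin{remark} \label{next}
If some derived quotient of $G$ is not polycyclic, then the algorithm finds
the first one, $G/G^{(n)}$ say. This group is finitely generated and
abelian-by-polycyclic, so it is residually finite by the theorem of
Jategaonkar and Roseblade, see \cite{Jat74}. Its relators can be enumerated,
and so can its subgroups of finite index, by Lemma \ref{laws} and Theorem
\ref{test} with trivial $\theta$. Hence its word problem is still uniformly
solvable. We do not know whether a finite presentation of the module
$G^{(n-1)}/G^{(n)}$ can always be computed as well.

Residual finiteness also shows that $G$ has no largest polycyclic quotient in
this case. So if such a quotient exists, then it is $G/G^{(i)}$ for the first
$i$ with $G^{(i)} = G^{(i+1)}$, and the algorithm determines it.
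\end{remark}

\section{Limits of quotient algorithms}

We use Matiyasevich's theorem \cite{Mat70} that it is undecidable whether an
integer polynomial $q$ has a zero in non-negative integers. Polynomials enter
$L$-presentations as follows.

\begin{lemma} \label{poly}
Let $\langle X \mid Q_0 \rangle$ be a finite presentation and $t \in X$. For
$1 \leq i \leq l$ let $w_i(z)$ be a group word in $X \cup \{z\}$, and let
$f_i$ be an integer polynomial in $k$ variables. Then one can compute a
finite $L$-presentation of
\[ \langle X \mid Q_0, \ w_i(t^{f_i(n)}) \mbox{ for } 1 \leq i \leq l
   \mbox{ and } n \in \N_0^k \rangle. \]
\end{lemma}

\begin{proof}
Add a generator $c_\mu$ for each monomial $\mu$ of degree at most
$\max_i \deg f_i$. For $f = \sum_\mu a_\mu \mu$ put
$c_f = \prod_\mu c_\mu^{a_\mu}$, in some fixed order. Let $e_j$ be the $j$-th
unit vector. Let $\varphi_j$ fix $X$ and map $c_\mu$ to $c_f$, where
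$f(n) = \mu(n+e_j)$. We take these endomorphisms, the fixed relators $Q_0$
and $c_\mu t^{-\mu(0)}$, and the iterated relators $w_i(c_{f_i})$.

If a homomorphism $\rho$ maps every $c_\mu$ to $t^{\mu(n)}$, then
$\rho \circ \varphi_j$ maps every $c_\mu$ to $t^{\mu(n+e_j)}$. Eliminating
the $c_\mu$ by the fixed relators is the case $n=0$. Hence this elimination
turns the iterated relators into exactly the required words.
\end{proof}

\begin{theorem} \label{limits}
\begin{itemize}
\item[a)] No algorithm decides whether a finitely $L$-presented group is
virtually polycyclic, even if the group is known to be $\Z$ or $A_5 \wr \Z$.
\item[b)] There are soluble groups $H_1$ and $H_2$ of finite Pr\"ufer rank,
of derived lengths $3$ and $2$, such that no algorithm decides from a finite
$L$-presentation of one of them which one it presents. There is also no
uniform solution of the word problem for these presentations.
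\end{itemize}
\end{theorem}

\begin{proof}
a) The restricted wreath product $A_5 \wr \Z$ has generators $a,b,t$ and
relators $a^2$, $b^3$, $(ab)^5$ and $[u^{t^{j+1}},v]$ for $u,v \in \{a,b\}$
and $j \in \N_0$. Given $q$, add the relators $[a^{t^{q(n)}},b]$ for all $n$,
and apply Lemma \ref{poly}. If $q$ has no zero, then the new relators already
hold. Otherwise $a$ and $b$ commute, so they become trivial and the group is
$\Z$.

b) Let $H$ have generators $a,b,t$ and relations
\[ a^t = a^2, \quad (b^2)^t = b, \quad
   [[a^{t^{\pm j}},b],x] = 1 \ \mbox{ for } x \in \{a,b,t\}
   \mbox{ and } j \in \N_0. \]
Write $e_{ij}(c)$ for the elementary $3 \times 3$ matrices. The assignment
$a \mapsto e_{12}(1)$, $b \mapsto e_{23}(1)$,
$t \mapsto \mathrm{diag}(1,2,1)$ defines a homomorphism on $H$, which maps
$z_i = [a^{t^i},b]$ to $e_{13}(2^i)$. In $H$ the $z_i$ are central, with
$z_{i+1} = z_i^2$ and $[a^{t^i},b^{t^j}] = z_{i-j}$. Hence
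$H = \langle t \rangle ABZ$, where $A$, $B$ and $Z$ are generated by the
$a^{t^i}$, the $b^{t^i}$ and the $z_i$, respectively. Each of these three
groups is an image of $\Z[1/2]$ and so maps isomorphically onto the
corresponding group $e_{ij}(\Z[1/2])$. It follows that the homomorphism is
injective. Thus $H$ has finite Pr\"ufer rank and $H'' = Z \cong \Z[1/2]$. Put
$H_1 = H/\langle z_0 \rangle$ and $H_2 = H/Z$.

Given $q$, let $f = n_0(2q^2-1)$ with a new variable $n_0$. Add to $H$ the
relators $z_{f(n)}$ for all $n$, and apply Lemma \ref{poly}. If $q$ has no
zero, then the least value of $f$ is $0$ and we obtain $H_1$. Otherwise $f$
takes all non-positive values and we obtain $H_2$. The fixed word $z_{-1}$ is
trivial in the second case only.
\end{proof}

For the groups $G$ in part b), the first non-polycyclic derived quotient is
$G/G^{(2)}$, and $G = G/G^{(3)}$. So the uniform solution of the word problem
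in Remark \ref{next} does not extend even one step further down the derived
series.

\end{document}
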